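# Accelerating, rotating and dyonic dilaton black holes beyond the Kaluza-Klein coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Einstein-Maxwell-dilaton theory has accelerating, rotating, dyonic black holes for every coupling $0\le\gamma<1+\sqrt2$. The number of black holes, their horizon rods, spins and charges are arbitrary, and the only singularities in the stationary exterior are conical. The solution is unique up to the Kaluza-Klein coupling $\gamma=\sqrt3$. Above that value the associated sigma model is no longer nonpositively curved, and existence rests on an explicit convex function. We obtain the area-temperature product and an exact formula for the accelerating force. For $\gamma\le\sqrt3$ and small acceleration, we also show that a Melvin field removes all conical singularities of a single charged black hole of any spin.

## 1. Introduction

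In Einstein-Maxwell theory, uniformly accelerated black holes are described by the C-metric and its rotating extension [1,2]. A conical singularity supplies the force. Ernst replaced it by an external field [3], and Bičák and Kofroň did so for a rotating black hole [4].

In Einstein-Maxwell-dilaton theory, the non-rotating C-metric and Ernst solutions are known for every coupling $\gamma$ [5]. Siahaan added rotation at $\gamma=\sqrt3$ by boosting the rotating C-metric along a fifth dimension, and studied the area-temperature product and Kerr/CFT entropy of the result [6]. We show in section 2 that this metric has a naked singularity. The most general explicit family known to us is that of Vázquez-Poritz in STU supergravity [7]. The ungauged STU model contains the theories with $\gamma=0$ and $\gamma=\sqrt3$. It does not reach $\gamma=1$ or $1/\sqrt3$, where a rotating charge sources an axion.

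Away from $\gamma=0,\sqrt3$, even the non-accelerating rotating black hole has been constructed only perturbatively or numerically [8,9]. Yazadjiev proved its uniqueness for $\gamma\le\sqrt3$ and suggested an extension to C-metric and Melvin asymptotics [10], which Wells had treated in special cases [11]. The standard route to existence is Weinstein's theory of singular harmonic maps [12], with axis regularity proved for real and complex hyperbolic targets in [13]. It requires a nonpositively curved target, whereas the curvature operator acquires a positive eigenvalue for $\gamma>\sqrt3$ [10].

Here we construct accelerating, rotating, dyonic black holes for all $0\le\gamma<1+\sqrt2$, with no smallness assumption (Theorem 1). We keep Weinstein's use of a model map and an exhaustion, but replace the curvature hypothesis by a convex function. We also construct the rotating dyonic Ernst solution for all $\gamma\le\sqrt3$ (Theorem 2), although no Harrison transformation is available for general coupling. These are existence theorems, and the metrics are not obtained in closed form.

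Section 2 gives the construction. Section 3 treats the electromagnetic field and the regularity of the spacetime, section 4 the area-temperature product and the force, and section 5 the external field. Two lemmas are proved in the appendices. We set $G=c=\hbar=1$.

## 2. Solution construction

The action is
$$S=\int d^4x\sqrt{-g}\,\big[R-2(\partial\Phi)^2-e^{2\gamma\Phi}F_{\mu\nu}F^{\mu\nu}\big].$$

Let us first see why a boost does not suffice. In the notation of [6], the dilaton is $\Phi=\frac{\sqrt3}{2}\ln H$, and on the axis $x=1$
$$H^2=\cosh^2\alpha-\frac{(r-r_+)(r-r_-)(1+br)}{(1-br)(r^2+a^2)}\sinh^2\alpha .$$
For $\alpha\ne0$ this has a zero between the event horizon $r_+$ and the acceleration horizon $1/b$. Near the first zero, $R=2(\partial\Phi)^2$ is at least a positive multiple of $(\partial_rH^2)^2/H^5$. If $R$ were bounded, $H^2$ could not reach zero, by Gronwall's inequality. So the exterior contains a curvature singularity.

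We work instead with the axial Killing vector. With $\phi\sim\phi+2\pi$, take
$$ds^2=-\rho^2e^{2u}dt^2+e^{-2u}(d\phi-Wdt)^2+e^{2u+2k}(d\rho^2+dz^2),\qquad A=\psi\,d\phi+A_t\,dt. \tag{1}$$
Introduce dual potentials $\lambda,v$, and put $n=(\psi,\lambda,v)$, $\omega=dv+\psi\,d\lambda-\lambda\,d\psi$ and
$$\theta_1=e^{u+\gamma\Phi}d\psi,\qquad\theta_2=e^{u-\gamma\Phi}d\lambda,\qquad\theta_3=e^{2u}\omega .$$
The field equations reduce to a harmonic map problem [10]. The map $\Theta=(u,\Phi,n)$ is axisymmetric, its domain is flat $\mathbb R^3$ with cylindrical coordinates $(\rho,z)$, and its target is $\mathbb R^5$ with metric $du^2+d\Phi^2+\sum\theta_i^2$. Explicitly,
$$\begin{gathered}\Delta u=\mu\equiv|\theta_1|^2+|\theta_2|^2+2|\theta_3|^2,\qquad \Delta\Phi=\gamma(|\theta_1|^2-|\theta_2|^2),\qquad\nabla\cdot(e^{4u}\omega)=0,\\ \nabla\cdot(e^{2u+2\gamma\Phi}\nabla\psi)=2e^{4u}\omega\cdot\nabla\lambda,\qquad\nabla\cdot(e^{2u-2\gamma\Phi}\nabla\lambda)=-2e^{4u}\omega\cdot\nabla\psi .\end{gathered}\tag{2}$$
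These are the integrability conditions for the remaining equations,
$$\begin{gathered}dW=2\rho e^{4u}\star\omega,\qquad dA_t+Wd\psi=\rho e^{2u-2\gamma\Phi}\star d\lambda,\\ k_\rho=\rho(|\Theta_\rho|^2-|\Theta_z|^2),\qquad k_z=2\rho\,\Theta_\rho\cdot\Theta_z,\end{gathered}\tag{3}$$
where $\star d\rho=dz$ and $\star dz=-d\rho$.

The target has a transitive group of isometries preserving the frame $(du,d\Phi,\theta_i)$. It is generated by shifts of $u,\Phi$ with a compensating rescaling of $n$, and by the translations
$$n\to(\psi-\psi_j,\ \lambda-\lambda_j,\ v-v_j+\psi_j\lambda-\lambda_j\psi), \tag{4}$$
which send a given $n_j$ to zero. We write
$$y=(e^{u+\gamma\Phi}\psi,\ e^{u-\gamma\Phi}\lambda,\ e^{2u}v),$$
and $y^{(j)}$ for the same quantity computed after (4).

**Boundary conditions.** On the line $\rho=0$ we place an acceleration horizon $H_0=(-\infty,0]$ and disjoint black hole horizons $H_i=[z_i^-,z_i^+]$, $i=1,\dots,N$, in increasing order in $z>0$. The complementary intervals are the axes $I_0,\dots,I_N$. Let $L$ be the midpoint of $H_1$, and from now on let $r=|x|$ for $x\in\mathbb R^3$. Rindler space and the static vacuum seed with these rods are given by
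$$e^{-2u_R}=2L(r-z),\qquad u_0=u_R-\frac12\sum_{i=1}^N\int_{H_i}\frac{dz'}{|x-z'e_z|}.$$
The constant values $n_j$ on the axes are fixed by $n_N=0$ and
$$2P_i=\psi_{i-1}-\psi_i,\qquad2Q_i=\lambda_{i-1}-\lambda_i,\qquad4J_i=v_i-v_{i-1}+\psi_{i-1}\lambda_i-\lambda_{i-1}\psi_i. \tag{5}$$
We call a smooth solution of (2) on $\rho>0$ *admissible* if:

- $u-u_0$ and $\Phi$ are bounded;
- $y^{(j)}$ is bounded near each point of $\bar I_j$, and $n$ is bounded near each interior point of a horizon;
- $u-u_0$, $\Phi$ and $y$ tend to zero at infinity.

**Theorem 1.** *Let $0\le\gamma<1+\sqrt2$. For any rods as above and any real $J_i,Q_i,P_i$ there is an admissible solution, with $u-u_0,\Phi=O(r^{-1})$ and $y=O(r^{-1/2})$. For $\gamma\le\sqrt3$ it is the only admissible solution. The spacetime (1) is asymptotically flat and has no closed timelike curves or Misner strings. Apart from conical singularities on the axes, it is smooth up to and including its $N+1$ bifurcate Killing horizons.*

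The statements about the spacetime are proved in section 3. The rest needs two lemmas. The first concerns the function
$$f(y)=\frac14\ln\Big[1+\frac{4y_1^2}{q}+\frac{4(y_3-y_1y_2)^2}{q^2}\Big]+\frac14\ln\Big[1+\frac{4y_2^2}{q}+\frac{4(y_3+y_1y_2)^2}{q^2}\Big].$$
It is nonnegative and proper, grows logarithmically, and is comparable to $|y|^2$ for bounded $y$.

**Lemma 1.** *For $0\le\gamma<1+\sqrt2$ there are $q,\epsilon>0$ such that every solution of (2) obeys $\Delta f(y)\ge\epsilon\mu$.*

By (4), the same holds for each $f(y^{(j)})$. For the second lemma, let $z_*$ be an endpoint of an axis and set
$$\pm(z-z_*)+i\rho=\frac{w^2}{4L},\qquad w=h+is, \tag{6}$$
with the sign chosen so that the adjacent axis is $s=0$ and the adjacent horizon is $h=0$. Since $\rho=hs/2L$, equations (2) keep their form on $\mathbb R^4=\mathbb R^2\times\mathbb R^2$ with radii $s$ and $h$. Put $\bar u=u+\ln s$, and note that $u_0+\ln s$ is locally bounded along that axis, including at $z_*$.

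**Lemma 2.** *Let $0\le\gamma<1+\sqrt2$.*

*(a) A smooth harmonic map on a ball of radius $\delta$ in $\mathbb R^3$ or $\mathbb R^4$, with image of diameter at most $D$, has $|\nabla\Theta|\le c(D)/\delta$ at the centre, and similarly for higher derivatives. If two such maps are within distance $\eta\le1$, the frame components of their gradients differ there by at most $c(D)\eta/\delta$.*

*(b) A solution of (2) that is bounded near an interior point of a horizon is smooth there.*

*(c) If $\bar u,\Phi,y$ are bounded near a point of $s=0$, then $\bar u,\Phi,\psi/s^2,\lambda/s^2,v/s^4$ are smooth there as functions on $\mathbb R^4$. If, on a ball of fixed radius, $|y|$ and the oscillations of $\bar u,\Phi$ are below a fixed small constant, their derivatives have uniform bounds on a smaller ball.*

*Proof of Theorem 1.* Choose a smooth axisymmetric $n^0$ equal to $n_j$ near $\bar I_j$ and zero outside a compact set. On the rectangle $D_m=(1/m,m)\times(-m,m)$, minimize $\int|\nabla\Theta|^2\rho\,d\rho\,dz$ with boundary values $(u_0,0,n^0)$.

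By Morrey's theorem [14], the Dirichlet integral for maps from such a plane domain into a homogeneous Riemannian manifold has a minimizer that is smooth inside and continuous up to the boundary. No curvature condition is needed. The weight $\rho$ is smooth and bounded between positive constants on $D_m$, so it only changes the constant in Morrey's growth estimate.

We now bound the minimizers independently of $m$. Put $U=u-u_0$. By (2), the functions $U\pm\Phi/(1+\gamma)$ are subharmonic. They vanish on $\partial D_m$, so
$$|\Phi|\le-(1+\gamma)U. \tag{7}$$

Next let $G=\sum_{j<N}\int_{I_j}dz'/|x-z'e_z|$, which is positive and harmonic off the finite axes. On the model map, $f$ vanishes near $\bar I_N$ and outside a compact set, and is at most a multiple of $1+\max(u_0,0)$. Since $u_0-G/2$ is locally bounded away from $\bar I_N$, the model has $f\le\Lambda G$ for some constant $\Lambda$. By Lemma 1, $f(y)-\epsilon U$ is subharmonic, and therefore
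$$f(y)+\epsilon|U|\le\Lambda G. \tag{8}$$
This controls the map away from the finite axes and gives the stated decay.

For $j<N$, take a bounded neighbourhood of $\bar I_j$ on which $n^0=n_j$ and whose closure meets no other closed axis. On its boundary $G$ and $u_0$ are bounded, so (7) and (8) confine $\Theta$ there to a fixed compact set. On the part of $\partial D_m$ inside the neighbourhood, $f(y^{(j)})-\epsilon U$ vanishes. The maximum principle thus bounds $f(y^{(j)})+\epsilon|U|$ throughout the neighbourhood. By Lemma 2(a), a subsequence converges smoothly on $\rho>0$ to an admissible solution.

For $\gamma\le\sqrt3$ the target is complete, simply connected and nonpositively curved [10]. Two maps with tension fields $\tau,\tau'$ then obey [12]
$$\Delta\,d(\Theta,\Theta')\ge-|\tau|-|\tau'| \tag{9}$$
in the sense of distributions. For two admissible solutions, the distance is bounded, subharmonic and zero at infinity. Bounded subharmonic functions extend across $\rho=0$, so the distance vanishes. ∎

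## 3. Electromagnetic fields and regularity

Integrating over a section of $H_i$ and using (3), the magnetic and electric charges are
$$\frac1{4\pi}\int F=-\frac12\int_{H_i}d\psi=P_i,\qquad\frac1{4\pi}\int e^{2\gamma\Phi}*F=-\frac12\int_{H_i}d\lambda=Q_i.$$
The Komar angular momentum is $\frac14\int_{H_i}\omega$. Adding the electromagnetic contribution gives $\frac14\int_{H_i}dv$ [10]. This equals $J_i$ in the gauge where $\psi,\lambda$ take opposite values at the two poles.

To examine regularity, use (4) to set $n=0$ on an axis, and write $n=(s^2\hat\psi,s^2\hat\lambda,s^4\hat v)$. In the coordinates (6) the metric is
$$-\frac{h^2e^{2\bar u}}{4L^2}dt^2+s^2e^{-2\bar u}(d\phi-Wdt)^2+e^{2\bar u+2K}(ds^2+dh^2),\qquad K=k+\ln\frac{|w|}{2Ls}.$$
By Lemma 2, the functions $\bar u,\Phi,\hat\psi,\hat\lambda,\hat v$ are smooth and even in $s$ and $h$. With $j=\hat\psi\,d\hat\lambda-\hat\lambda\,d\hat\psi$, equations (3) become
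$$dW=\frac hLe^{4\bar u}\star\big[4\hat v\,ds+s(d\hat v+j)\big],\qquad dA_t+Wd\psi=\frac h{2L}e^{2\bar u-2\gamma\Phi}\star\big[2\hat\lambda\,ds+s\,d\hat\lambda\big].$$
Hence $W$ and $A_t$ are smooth and even, and $W$ and $A_t+W\psi$ are constant on the horizon. For $K$ we get
$$K_w=\frac{2ihs}{w}\Big(\Theta_w\cdot\Theta_w+\frac1{4s^2}\Big)=-\frac{2h}{w}\bar u_w+\frac{2ihs}{w}\Big(\bar u_w^2+\Phi_w^2+\sum\theta_i(\partial_w)^2\Big), \tag{10}$$
and also
$$K_{ss}+K_{hh}=\frac{2\bar u_s}{s}-|\nabla\bar u|^2-|\nabla\Phi|^2-\sum|\theta_i|^2 .$$
By (10), $K$ is bounded and even, and smooth for $w\ne0$. The second equation has a smooth right-hand side, so $K$ is smooth at $w=0$ too.

Equation (10) also shows that $K$ is constant on $h=0$ and that $K+2\bar u$ is constant on $s=0$. The first fact, with the parities above, makes the metric and $F$ smooth in corotating Kruskal coordinates. The second says that $I_j$ has a constant cone angle $2\pi C_j$, where
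$$C_j=e^{-K-2\bar u}\big|_{I_j}. \tag{11}$$
The axis is smooth if $C_j=1$. The integration constant in $k$ rescales all the $C_j$ together.

The same vector $\partial_\phi$ vanishes on every axis, so there are no Misner strings. Since $g^{tt}<0$, there are no closed timelike curves in the exterior.

Finally, centre (6) at $z_*=0$, so that $s=e^{-u_R}$ and $\bar u=u-u_R$. On the shells $R<|w|<2R$, the quantities $\bar u,\Phi,y$ tend to zero as $R\to\infty$. After rescaling by $R$ they do so with all derivatives, by Lemma 2. With $W=0$ on $H_0$, the rescaled solution converges smoothly to Rindler space with cone angle $2\pi C_N$. This is the sense in which it is asymptotically flat, and the proof of Theorem 1 is complete.

## 4. Area-temperature product and accelerating force

By (3), $k$ is constant on $H_i$. The metric (1) gives the temperature $T_i=e^{-k}/2\pi$ with respect to $\partial_t$, and the area $\mathcal A_i=2\pi e^k(z_i^+-z_i^-)$. As in Carter's analysis [15], we obtain
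$$\mathcal A_iT_i=z_i^+-z_i^- .$$
So the product equals that of the vacuum seed for all couplings, spins and charges. This is the behaviour observed in [6].

The force does depend on these parameters. Keep $z_*=0$, and let $\Theta_\infty=(u_R,0,0)$, for which the right-hand side of (10) vanishes. Near the arc $|w|=R$ we have $d(\Theta,\Theta_\infty)=O(1/R)$. Lemma 2(a), applied on balls of radius $s/2$, gives $|\nabla K|=O(1/(Rs))$ on the arc. For $s\le1/R$, Lemma 2(c) gives $|\nabla K|=O(1)$. Thus $K$ varies by $O(R^{-1}\ln R)$ along the arc.

Now $K$ is constant on $H_0$, and by (11) it tends to $-\ln C_N$ along $I_N$. Hence $K=-\ln C_N$ on $H_0$, and (11) at the origin gives
$$\ln(C_0/C_N)=-2\bar u(0). \tag{12}$$
Write $\mathcal N[g](x)=\frac1{4\pi}\int g(x')|x-x'|^{-1}d^3x'$. The function $U$ is continuous and subharmonic on $\mathbb R^3$ and vanishes at infinity. Being bounded, it has no source on $\rho=0$, so $U=-\mathcal N[\mu]$. Therefore
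$$\ln\frac{C_0}{C_N}=\sum_{i=1}^N\ln\frac{z_i^+}{z_i^-}+\frac1{2\pi}\int\frac{\mu}{r}\,d^3x>0. \tag{13}$$
The string tensions are $(1-C_j)/4$, so the outermost tension always exceeds the innermost one. The sum in (13) is the value for the static vacuum seed, and any spin or charge strictly increases the ratio. In particular, none of these solutions is free of conical singularities.

## 5. Removal of the conical singularities

We now supply the force by an external field. With $\kappa=\sqrt{1+\gamma^2}$, the dilaton Melvin universe [5,16] in Rindler coordinates is
$$\bar u=\frac{\ln(1+B^2s^2)}{\kappa^2},\qquad\Phi=\gamma\bar u,\qquad\psi=\frac{Bs^2}{\kappa(1+B^2s^2)},\qquad\lambda=v=0. \tag{14}$$
Its electric version follows from the duality $(\Phi,\psi,\lambda)\to(-\Phi,\lambda,-\psi)$. Take $N=1$ and $H_1=[L-\ell/2,L+\ell/2]$, so that $1/2L$ plays the role of the acceleration.

**Theorem 2.** *Let $0\le\gamma\le\sqrt3$, $\ell>0$, $J\in\mathbb R$ and $(Q,P)\ne(0,0)$. For every sufficiently large $L$ there is a solution with these data and $C_0=C_1=1$, whose harmonic map is within distance $O(1/r)$ of a magnetic or electric Melvin universe. It is smooth throughout the exterior, including the axes and horizons.*

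*Proof.* By duality we may assume $P>0$. Below, $\lesssim$ allows constants that depend on $\gamma,\ell,J,Q,P$ but not on $L$.

*The model map.* Use $v'=v-\psi\lambda$ in place of $v$, so that $\omega=dv'+2\psi\,d\lambda$. The submanifolds of constant $(\lambda,v')$ are totally geodesic. Each is the product of a line, with coordinate $\gamma u-\Phi$, and a hyperbolic half-plane, with coordinate $Z=\kappa\psi+ie^{-u-\gamma\Phi}$. On this product, $Z\to Z/(1+BZ)$ is an isometry, namely the static Harrison transformation of [5]. It adds $2\kappa^{-2}\ln|1+BZ|$ to $u$, and it sends Rindler space to (14).

Let $\varrho=1+|x-Le_z|$. Choose an axisymmetric cutoff $\chi$ that equals 1 near $\bar I_0$ and on $r\le L/2$, and vanishes near $\bar I_1$ and for $\varrho\ge3L$. We take it to be a cutoff on the scale $L$ times a fixed function of $x-Le_z$ that is homogeneous of degree zero at large distance. On the support of $\nabla\chi$ we then have
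$$\varrho\lesssim e^{-u_0}\lesssim\varrho,\qquad|\nabla u_0|+|\nabla\chi|\lesssim\varrho^{-1},\qquad|\nabla^2\chi|\lesssim\varrho^{-2}.$$
For $0\le B\le B_1\equiv L^{-1}\ln^2L$, apply the Harrison transformation to
$$u=u_0,\qquad\Phi=0,\qquad\psi=\frac{2P\chi}{1-2\kappa PB}.$$
Call the result $\Sigma_B$. Complete it to a map $\Theta_B$ by setting $(\lambda,v')=\chi\,(\lambda_0,v_0')$, with the constants given by (5).

The map $\Theta_B$ takes the required values on both axes and is harmonic off the support of $\nabla\chi$. Isometries preserve the norms of the gradient and the tension, so on that support $|\nabla\Sigma_B|\lesssim\varrho^{-1}$ and $|\tau(\Sigma_B)|\lesssim\varrho^{-3}$. There we also have $\frac12\le|1+BZ|\lesssim1+B\varrho$ and $|\psi|\lesssim\varrho$. Hence $\Theta_B$ obeys
$$|\theta_2|+|\theta_3|\lesssim\varrho^{-2}(1+B\varrho)^4,\qquad|\tau(\Theta_B)|\lesssim\varrho^{-3}(1+B\varrho)^8. \tag{15}$$

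*A continuous family.* Minimize on $D_m$ with boundary values $\Theta_B$. By (9), $d(\Theta,\Theta_B)\le\mathcal N[|\tau(\Theta_B)|]$, so
$$d(\Theta,\Theta_B)\lesssim1\ \text{ everywhere},\qquad d(\Theta,\Theta_B)\lesssim D\equiv L^{-1}\ln^{17}L\ \text{ for }r\le L/2. \tag{16}$$
For fixed $L$, the distance is $O(1/r)$ uniformly in $B$. A subsequence converges to a solution, to which Lemma 2 and the local analysis of section 3 apply. The proof of (12) also applies with $\Theta_\infty$ given by (14), since (10) is invariant under isometries.

The distance between the solutions for $B$ and $B'$ is bounded and subharmonic in every ball. On a large sphere it is at most $O(1/r)+d(\Theta_B,\Theta_{B'})$, and the last term tends to zero uniformly on that sphere as $B'\to B$. So $\bar u(0)$ is continuous in $B$. It is negative at $B=0$ by (13). By (12), it remains to show that it is positive at $B=B_1$.

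*The electric and twist fields.* Let $E=|\theta_2|^2+|\theta_3|^2$ for the solution. We claim that
$$\mathcal N[E](0)\lesssim1/L. \tag{17}$$
On $D_m$, the pair $(\lambda,v')$ minimizes the quadratic functional $\int E$ at fixed $(u,\Phi,\psi)$. Comparison with $\chi\,(\lambda_0,v_0')$, using (15) and (16), gives
$$\int E\lesssim\int_{\varrho\le3L}\varrho^{-4}(1+B\varrho)^8\,d^3x\lesssim1.$$
So the region $r\ge L/4$ contributes $O(1/L)$ to (17).

Next, test the linear equations for $(\lambda,v')$ with $\zeta^2(\lambda-\lambda_0,v'-v_0')$, where $\zeta$ is supported in $r\le L/2$. There (16) bounds both $e^{u-\gamma\Phi}|\lambda-\lambda_0|$ and $e^{2u}|v'-v_0'+2\psi(\lambda-\lambda_0)|$ by $O(D)$. Hence $\int\zeta^2E\lesssim D^2\int|\nabla\zeta|^2$, and $\int_{r<\delta}E\lesssim D^2\delta$ for $\delta\le L/4$. These bounds survive as $m\to\infty$. Summing over dyadic shells, the region $L^{-3}\le r\le L/4$ contributes $O(D^2\ln L)$.

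The remaining region is $|w|\le2/L$. The uniform bound of Lemma 2(c) holds on $|w|\le1$, so this region contributes at most a multiple of $\int_{|w|\le2/L}|w|^{-2}d^4w=O(L^{-2})$. This proves (17).

*The sign change.* By (2), the components $\Sigma=(u,\Phi,\psi)$ of the solution form a map into the static product with tension $|\tau(\Sigma)|\lesssim E$. Applying (9) to $\Sigma$ and $\Sigma_B$ shows that their values of $\bar u(0)$ differ by at most
$$\mathcal N\big[|\tau(\Sigma)|+|\tau(\Sigma_B)|\big](0)\lesssim L^{-1}\ln L.$$
Evaluating $\Sigma_B$ at the origin, we find
$$\bar u(0)=-\frac2{\kappa^2}\ln(1-2\kappa PB)+O(L^{-1}\ln L).$$
This is positive at $B=B_1$ for large $L$. So $C_0=C_1$ for some $B\in(0,B_1)$, and the constant in $k$ sets both to 1. ∎

## 6. Conclusion

Accelerating, rotating, dyonic black holes exist for a continuous range of dilaton couplings that extends past the Kaluza-Klein value. Their exteriors have no curvature singularities, their area-temperature product is that of the vacuum seed, and the force on them is given by (13). For $\gamma\le\sqrt3$ and small acceleration, a Melvin field can supply this force and leave a smooth exterior.

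Several questions remain. The bound $\gamma<1+\sqrt2$ enters only through Lemma 1, and we do not claim that it is sharp. We have not proved uniqueness above $\sqrt3$, nor studied the radiative region beyond the acceleration horizon. Our horizons are non-degenerate, so the Kerr/CFT analysis of [6] would require control of the extremal limit.

## Appendix A. Proof of Lemma 1

Since $\mathrm{Hess}\,u=\theta_1^2+\theta_2^2+2\theta_3^2$, it suffices to show that $f''\ge c\sum\theta_i^2$ along geodesics, for some $c>0$. Here $\theta_i$ denotes a component of the velocity. Put
$$\sigma=\gamma\Phi,\qquad\tilde u=u-\tfrac12\ln q,\qquad\vartheta_{1,2}=\theta_{1,2}/\sqrt q,\qquad\vartheta_3=\theta_3/q.$$
The geodesic equations give
$$\begin{gathered}\tilde u''=q(\vartheta_1^2+\vartheta_2^2)+2q^2\vartheta_3^2,\qquad\sigma''=q\gamma^2(\vartheta_1^2-\vartheta_2^2),\qquad\vartheta_3'=-2\tilde u'\vartheta_3,\\ \vartheta_1'=-(\tilde u'+\sigma')\vartheta_1+2q\vartheta_2\vartheta_3,\qquad\vartheta_2'=-(\tilde u'-\sigma')\vartheta_2-2q\vartheta_1\vartheta_3 .\end{gathered}\tag{18}$$
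We compare these with the case $q=1$, $\gamma^2=3$, which is the symmetric space $SL(3,\mathbb R)/SO(3)$ [17]. Let
$$V=\mathrm{diag}\big(e^{\tilde u+\sigma/3},e^{-2\sigma/3},e^{-\tilde u+\sigma/3}\big)\begin{pmatrix}1&2\psi&2(v+\psi\lambda)\\0&1&2\lambda\\0&0&1\end{pmatrix},$$
and let $\Pi$ be the symmetric part of $V'V^{-1}$. Then $(\Pi_{12},\Pi_{23},\Pi_{13})=(\vartheta_1,\vartheta_2,\vartheta_3)$, and the symmetric metric is $\frac12\mathrm{tr}\,\Pi^2=\tilde u'^2+\sigma'^2/3+\sum\vartheta_i^2$. Moreover,
$$f=\tilde u+\mathcal B,\qquad\mathcal B=\tfrac12\ln|Ve_3|+\tfrac12\ln|V^{-T}e_1|.$$
Along a geodesic of the symmetric space, $|Ve_3|^2$ and $|V^{-T}e_1|^2$ are positive sums of exponentials. So $\mathcal B$, which is a Busemann function, is convex there.

Let $\xi,\zeta$ be the unit vectors along $Ve_3$ and $V^{-T}e_1$. They are orthogonal, and $\mathcal B'=\frac12(\xi^T\Pi\xi-\zeta^T\Pi\zeta)$, so $d\mathcal B$ has unit norm. Write
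$$f'=\beta\tilde u'+\tfrac12(\zeta_2^2-\xi_2^2)\sigma'+\sum b_i\vartheta_i,\qquad\beta=1+\tfrac12(\xi_1^2-\xi_3^2-\zeta_1^2+\zeta_3^2).$$
With $S=|\zeta_2^2-\xi_2^2|\le1$, it follows that
$$\tfrac S2\le\beta\le2-\tfrac S2,\qquad b_1^2+b_2^2\le2\beta-\beta^2-\tfrac34S^2 . \tag{19}$$
Subtracting the symmetric-space equations from (18) and dropping the nonnegative Hessian of $\mathcal B$ gives
$$f''\ge X(\vartheta_1^2+\vartheta_2^2)+Y\vartheta_3^2+2(q-1)\vartheta_3(b_1\vartheta_2-b_2\vartheta_1),$$
$$X=1+(q-1)\beta-\tfrac S2|q\gamma^2-3|,\qquad Y=2+2(q^2-1)\beta .$$
The set (19) is compact. It is therefore enough to check on it that $X>0$ and $XY>(q-1)^2(b_1^2+b_2^2)$.

For $\gamma^2\le3$, take $q=4/(1+\gamma^2)\ge1$. Then $|q\gamma^2-3|=q-1$, so $X\ge1$. Also $Y>2(q-1)^2\beta$, and the claim follows from (19).

For $3<\gamma^2<3+2\sqrt2$, choose $q\in(1/\sqrt2,1]$ with $|q\gamma^2-3|<3q-1$. One can take $q=1$ if $\gamma^2<5$, and $1/\sqrt2<q<2/(\gamma^2-3)$ otherwise. Put $\delta=1-q<0.3$ and $\beta=2-S/2-p$, so that $p\ge0$. Then
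$$X\ge(1-2\delta)(1-S)+\delta p,\qquad Y\ge\tfrac S2+p,\qquad b_1^2+b_2^2\le S(1-S)+(2-S)p .$$
The first inequality is strict for $S>0$, so $X>0$ in all cases. The second is strict for $\beta>0$. Since $1-2\delta\ge2\delta^2$ and $\delta/2\ge\delta^2$, for $\beta>0$ we get
$$XY>\tfrac12(1-2\delta)S(1-S)+p\big[(1-2\delta)(1-S)+\tfrac12\delta S\big]\ge\delta^2\big[S(1-S)+(2-S)p\big].$$
For $\beta=0$ we have $b_1=b_2=0$ and $XY=2$. ∎

## Appendix B. Proof of Lemma 2

**Interior estimate.** This is the usual argument for targets with a strictly convex function [18]. Scale to the unit ball and move the image into a fixed compact set by an isometry. On that set, $e^{u+\Phi/(1+\gamma)}+e^{u-\Phi/(1+\gamma)}$ is bounded, and by (2) its Laplacian is at least $c|\nabla\Theta|^2$. Hence $\int_{B_{1/2}}|\nabla\Theta|^2|x|^{2-d}$ is bounded, where $d$ is the dimension.

It follows that $a^{2-d}\int_{B_a}|\nabla\Theta|^2$ is below any prescribed threshold for one of a bounded number of dyadic radii $a$. Schoen's theorem [19] says that a smooth harmonic map with sufficiently small scaled energy on $B_a$ has $|\nabla\Theta|\le c/a$ on $B_{a/2}$. Linear elliptic estimates, applied to (2) and to the difference of two solutions, give the rest of (a).

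**Continuity.** Let $x_*\in\mathbb R^4$ be the point in (b) or (c), and let $B_a$ be centred there. The functions
$$\bar u,\qquad\bar u\pm\Phi/(1+\gamma),\qquad f,\qquad f-\epsilon\bar u$$
are bounded and subharmonic, so they extend subharmonically across $\rho=0$, which has codimension two. For each of them, the upper limit at $x_*$ equals the limit of its averages over $B_a$. Since $\bar u$ is bounded, $\int\mu|x-x_*|^{-2}$ is finite, and so $a^{-2}\int_{B_a}\mu\to0$.

In case (c), $n$ vanishes at $s=0$. Since $y$ is bounded, $|\nabla\psi|+|\nabla\lambda|\lesssim s\sqrt\mu$ and $|\nabla v|\lesssim s^2\sqrt\mu$. Cauchy–Schwarz gives $|y|^2\lesssim\int_0^s\mu\,s'ds'$. So the average of $f$ over $B_a$ tends to zero, and $f\to0$ at $x_*$.

In case (b), translate the mean of $n$ over $B_a$ to zero. Poincaré's inequality and subharmonicity give $\sup_{B_{a/2}}f\lesssim a^{-2}\int_{B_a}\mu\to0$. Thus $n$ has a limit at $x_*$, and after translating that limit to zero we again have $f\to0$.

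In both cases, the averaging property for $\bar u$ and $f-\epsilon\bar u$ shows that the upper and lower limits of $\bar u$ agree. The same property for $\bar u\pm\Phi/(1+\gamma)$ then gives continuity of $\Phi$. In case (b), the strictly convex function above gives finite energy, so $\Theta$ is a continuous weakly harmonic map. Such maps are smooth [18], which proves (b).

**Decay at the axis.** In case (c), shrink the ball and apply an isometry so that $|\bar u|+|\Phi|+|y|$ is small. All estimates from here on depend only on this smallness and on the radius, which gives the uniform statement. Comparing with $(-\ln s,0,0)$ on balls of radius $s/2$, part (a) shows that $s(|\nabla\bar u|+|\nabla\Phi|+\sqrt\mu)$ is small.

We use the following comparison. Let $m\in\{2,4\}$ and $m/2<\nu<m$. Suppose a vector-valued function $X$ obeys
$$|X|\lesssim s^{m/2},\qquad\Big|\Delta X-\frac ms\partial_sX\Big|\le\frac\eta s|\nabla X|+cs^{\nu-2}.$$
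If $\eta$ is small, depending on $\nu$, then $|X|+s|\nabla X|\lesssim s^\nu$ on a smaller ball.

To prove this, absorb the derivative of $X/|X|$ by completing the square. Where $X\ne0$ this gives $\mathcal P|X|\ge-cs^{\nu-2}$, with
$$\mathcal Pg=\Delta g-\frac ms\partial_sg+\frac\eta s|\nabla g|+\frac{\eta^2}{4s^2}g .$$
The operator $\mathcal P$ is subadditive and positively homogeneous, and
$$\mathcal Ps^p=\big[p(p-m)+\eta p+\eta^2/4\big]s^{p-2}.$$
For small $\eta$ this is negative at $p=\frac12,\frac m2,\nu$. Let $x'$ be the coordinate on the second factor $\mathbb R^2$, and on a small cylinder about an axis point $x_1'$ set
$$g=M_1s^\nu+M_2s^{m/2}|x'-x_1'|^2+\varepsilon s^{1/2}.$$
The middle term contributes at most $O(M_2s^{m/2})$ to $\mathcal Pg$, and $m/2\ge\nu-2$. Choosing first $M_2$ and then $M_1$ large, we get $g\ge|X|$ on the outer boundary and $\mathcal Pg<-cs^{\nu-2}$ inside. Also $|X|/g\to0$ as $s\to0$. An interior maximum of $|X|/g$ above 1 would contradict the two differential inequalities, so $|X|\le g$. Now let $\varepsilon\to0$ and put $x'=x_1'$. The gradient bound follows from scaled interior estimates.

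Fix $\delta=1/100$. By (2), the comparison applies to $X=(\psi,\lambda)$ with $m=2$ and $\nu=2-\delta$. The twist equation then reads $\Delta v+4\nabla u\cdot\nabla v=O(s^{2-2\delta})$, so it applies to $v$ with $m=4$ and $\nu=4-2\delta$. In particular, $\mu=O(s^{-2\delta})$.

**Smoothness.** Let $\Delta_m$ be the Laplacian of $\mathbb R^m\times\mathbb R^2$, with $s$ the radius in $\mathbb R^m$. Put $a_\pm=\bar u\pm\gamma\Phi$ and $Y=s(\nabla\hat v+j)+4\hat v\nabla s$, in the notation of section 3. The equations for $n$ become
$$\begin{aligned}\Delta_4\hat\psi+2\nabla a_+\cdot\nabla\hat\psi&=-\frac{4\partial_sa_+}{s}\hat\psi+2e^{2a_-}Y\cdot(s\nabla\hat\lambda+2\hat\lambda\nabla s),\\ \Delta_4\hat\lambda+2\nabla a_-\cdot\nabla\hat\lambda&=-\frac{4\partial_sa_-}{s}\hat\lambda-2e^{2a_+}Y\cdot(s\nabla\hat\psi+2\hat\psi\nabla s),\\ \Delta_6\hat v+4\nabla\bar u\cdot\nabla\hat v&=-\frac{16\partial_s\bar u}{s}\hat v-4\nabla\bar u\cdot j-\hat\psi\Delta_2\hat\lambda+\hat\lambda\Delta_2\hat\psi .\end{aligned}$$
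The decay estimates put the hatted functions in $W^{1,2}$ of the corresponding spaces, in which $s=0$ has zero capacity.

Since $\mu=O(s^{-2\delta})$, the $W^{2,p}$ estimates give $\bar u,\Phi\in C^{1,1-5\delta}$. The first two right-hand sides are then $O(s^{-6\delta})$. So these equations hold weakly across $s=0$, and $\hat\psi,\hat\lambda\in C^{1,1-10\delta}$. The third right-hand side is then $O(s^{-10\delta})$, so $\hat v\in C^{1,\alpha}$ for some $\alpha>0$.

Finally, suppose all five functions are even in $s$ and of class $C^{l,\alpha}$ with $l\ge1$. Then each $|\theta_i|^2$ is $C^{l-1,\alpha}$, and Schauder estimates give $\bar u,\Phi\in C^{l+1,\alpha}$. Hence $\partial_sa_\pm/s\in C^{l-1,\alpha}$. The first two equations now give $\hat\psi,\hat\lambda\in C^{l+1,\alpha}$, and the third gives $\hat v\in C^{l+1,\alpha}$. Induction proves (c). ∎
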